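\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{algorithm}{Algorithm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Optimal Critical Functions for Testing Hierarchically Ordered Hypotheses with FDR Control under Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hierarchical procedure of Lynch and Guo, and its extension DAGGER to directed acyclic graphs (DAGs), control the false discovery rate (FDR) under positive dependence. We determine exactly which hierarchical stepup procedures have this property. On any DAG, a stepup procedure with critical values proportional to $\alpha$ controls the FDR at every level $\alpha$ if and only if certain explicit linear programs have value at most one. From this criterion we derive a new procedure that needs no further assumption and always rejects everything that the Lynch--Guo procedure or DAGGER rejects. On a binary tree with $m$ hypotheses its critical values can be larger by a factor of order $\sqrt m$. On a class of trees that includes all balanced trees and all bifurcating trees, we prove that at each fixed level below an explicit bound none of its critical values can be increased. We also give a sequential version and a version for arbitrary dependence, each of which uniformly improves on its predecessor.
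\end{abstract}

\noindent\textsc{Keywords}: Directed acyclic graph, false discovery rate, hierarchical testing, linear programming, optimality, PRDS property, stepup procedure.

\section*{Notation Index}

\noindent
\begin{tabular}{cp{10.3cm}c}
\textbf{Symbol} & \textbf{Description} & \textbf{Section}\\
$\M$, $N$ & Indices of all $m$ hypotheses, and of the true ones. & 2\\
$\T_i$, $\M_i$ & The parents of $i$; the set of $i$ and its descendants. & 2\\
$d_i$, $\rho_i$ & The depth of $i$; its number of proper ancestors. & 2\\
$\G_d$ & The hypotheses of depth at most $d$. & 2\\
$\cS$ & The family of non-empty hierarchical sets. & 2\\
$v_j$, $s_{ij}$ & Leaf weights; the share of $j$ attributed to $i$. & 2\\
$w_i$, $m_i$ & Effective weight and size of $\M_i$. & 2\\
$r_i(S)$ & Effective number of members of $S$ outside $\M_i$. & 2\\
$c_i(S)$, $\R$, $S_t$ & Critical functions; stepup and sequential rejection sets. & 3\\
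$\Lambda_N$, $\lambda_i$, $\mu_i$ & Value of the linear program; constants of the new procedure. & 4
\end{tabular}

\section{Introduction}

When hypotheses are arranged in a tree or a directed acyclic graph (DAG), one usually wants to reject a hypothesis only together with its ancestors. Yekutieli (2008) studied control of the false discovery rate (FDR) on trees under independence. Lynch and Guo (2016, Theorem 1) obtained control under positive dependence. They test one depth at a time with the critical functions
\begin{equation}\label{eq:LG}
\alpha_i(r)=\frac{\ell_i\alpha}{\ell}\,\frac{m_i+r-1}{m_i},
\end{equation}
where the subtree at $H_i$ has $m_i$ hypotheses and $\ell_i$ of the $\ell$ leaves, and $r$ counts the rejections no deeper than $H_i$. The DAGGER procedure of Ramdas et al.\ (2019) extends (\ref{eq:LG}) to DAGs and is identical to it on trees. For a fixed sequence of hypotheses these critical values cannot be increased (Lynch et al., 2017, Theorem 3.1). We know of no comparable result for general branching hierarchies.

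Later work has gone in other directions. Guo et al.\ (2018) and Bogomolov and Nandi (2025) exploit independence, and Loper et al.\ (2022) smooth the $p$-values before applying DAGGER. Focused BH (Katsevich et al., 2023) adapts the Benjamini--Hochberg (BH) procedure to a hierarchy under positive dependence, but neither it nor (\ref{eq:LG}) dominates the other. The e-closure principle (Xu et al., 2025) has produced uniform improvements of BH (Goeman, 2026; Ramdas, 2026), and Ramdas notes that his anchoring technique also applies to DAGGER. With the existing FDR bounds, however, it adds no rejection on a tree with one root (Remark \ref{rem:anchor}).

In this paper we let the critical value of a hypothesis be any non-decreasing function of the \emph{set} of rejections. This class of stepup procedures contains (\ref{eq:LG}), DAGGER and hierarchical Focused BH. Theorem \ref{thm:exact} gives a necessary and sufficient condition, on any DAG, for a member of the class with critical values proportional to $\alpha$ to control the FDR at all levels under positive dependence. Theorem \ref{thm:new} gives an explicit member that dominates DAGGER. On balanced or bifurcating trees its critical values are
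\begin{equation}\label{eq:intro}
\frac{\ell_i\alpha}{\ell}\cdot\frac{m_i+\#\{\text{rejections outside the subtree at $H_i$, at any depth}\}}{m_i},
\end{equation}
and on other trees they can be larger still. Theorem \ref{thm:opt} shows that on balanced or bifurcating trees, at any fixed $\alpha<\ell/m$, raising even one of the values (\ref{eq:intro}) destroys FDR control. Theorem \ref{thm:arb} carries the improvement over to arbitrary dependence.

Several ingredients are borrowed. The upper bounds use the self-consistency and dependency-control method of Blanchard and Roquain (2008), and the proof of Theorem \ref{thm:new} refines the bottom-up induction of Lynch and Guo (2016) and Ramdas et al.\ (2019). As in e-closure, we use one certificate for each possible set of true hypotheses. The lower bound in Theorem \ref{thm:exact} turns a dual solution of a linear program into a shock model of the kind introduced by Marshall and Olkin (1967); related models appear in the FDR work of Heesen and Janssen (2015).

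Section 2 fixes notation and Section 3 defines the class of procedures. The theorems are stated in Section 4 and illustrated in Section 5. Section 6 says what remains open. Proofs are collected in the Appendix.

\section{Preliminaries}

We identify the hypotheses $H_1,\dots,H_m$ with the nodes $\M=\{1,\dots,m\}$ of a DAG. Let $\T_i$ be the set of parents of $i$, let $\M_i$ consist of $i$ and its descendants, and let $\rho_i$ be the number of ancestors of $i$ other than $i$. Roots have no parents and leaves have no children. The DAG is a \emph{forest} if no node has two parents. The depth $d_i$ is the number of nodes on a longest path from a root to $i$, and $\G_d=\{i:d_i\le d\}$. A set is \emph{hierarchical} if it contains the parents of all its members, and $\cS$ denotes the family of non-empty hierarchical sets.

Give the $\ell$ leaves fixed weights $v_j>0$ that sum to one, and put $v_j=0$ for the other nodes. By \emph{equal weights} we mean $v_j=1/\ell$ on the leaves. Consider a walk that starts at $j$ and moves to a uniformly chosen parent until it reaches a root. Let $s_{ij}$ be the probability that it visits $i$; these are the flow coefficients of Guo et al.\ (2018). Then $s_{ij}=0$ for $j\notin\M_i$, and
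\begin{equation}\label{eq:flow}
s_{ij}=I\{i=j\}+\sum_{k:\,i\in\T_k}\frac{s_{kj}}{|\T_k|},\qquad \sum_{i\text{ a root}}s_{ij}=1 .
\end{equation}
Define
\[
m_i=\sum_j s_{ij},\qquad w_i=\sum_j s_{ij}v_j,\qquad r_i(S)=\sum_{j\in S}(1-s_{ij}).
\]
In a forest, $m_i=|\M_i|$, $w_i$ is the weight of the leaves in $\M_i$, and $r_i(S)=|S\setminus\M_i|$. With equal weights, $m_i$ and $\ell_i=\ell w_i$ are the effective numbers of nodes and leaves that DAGGER uses in (\ref{eq:LG}).

Let $N$ be the set of true hypotheses. The FDR of a rejection set $\R$ is $E(|\R\cap N|/|\R|)$, with $0/0=0$. We always assume
\begin{equation}\label{eq:unif}
\Pr(P_j\le t)\le t\qquad\text{for all } t\ge0,\ j\in N .
\end{equation}
Our dependence condition is that of Lynch and Guo (2016). It is implied by the PRDS property of Benjamini and Yekutieli (2001).

\begin{assumption}\label{as:pos}\emph{Positive Dependence}\\
If $j\in N$ and $\psi$ is bounded, measurable and non-decreasing in each coordinate, then $E(\psi(P_1,\dots,P_m)\mid P_j\le t)$ is non-decreasing in $t$ wherever it is defined.
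\end{assumption}

The \emph{layered procedure} with non-decreasing functions $\alpha_i(r)$ starts from $L_0=\emptyset$. At depth $d$ it forms
\[
K_d(r)=\{i: d_i=d,\ \T_i\subseteq L_{d-1},\ P_i\le\alpha_i(|L_{d-1}|+r)\},
\]
takes the largest $r\ge0$ with $|K_d(r)|\ge r$, and puts $L_d=L_{d-1}\cup K_d(r)$. Maximality of $r$ forces $|K_d(r)|=r$. The last set $L_d$ is rejected. With (\ref{eq:LG}), this is the Lynch--Guo procedure on a forest and DAGGER on a DAG.

\section{Stepup Procedures with Set-Dependent Critical Functions}

A system of \emph{critical functions} consists of numbers $c_i(S)\ge0$, for $i\in S\in\cS$, such that $c_i(S)\le c_i(S')$ whenever $S\subseteq S'$. A set $S$ is \emph{self-consistent} if it is hierarchical and $P_i\le c_i(S)$ for all $i\in S$. A union of self-consistent sets is self-consistent, so each hierarchical set $A$ has a largest self-consistent subset $\R[A]$, possibly empty.

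\begin{definition}\label{def:proc}\emph{Hierarchical Stepup and Sequential Procedures}
\begin{enumerate}
\item The stepup procedure rejects $\R=\R[\M]$.
\item The sequential procedure puts $S_0=\emptyset$ and $S_{t+1}=\R[\{i:\T_i\subseteq S_t\}]$, and rejects $S_m$.
\end{enumerate}
\end{definition}

Since $S_t$ is a self-consistent subset of $\{i:\T_i\subseteq S_t\}$, the sets $S_t$ increase, and they are constant from $t=m$ on. Like the layered procedure, the sequential one needs $P_i$ only after all parents of $i$ have been rejected, and it never withdraws a rejection. The difference is that it reconsiders hypotheses that were not rejected at first.

\begin{exmp}\label{ex:focused}
The choice $c_i(S)=\alpha|S|/m$ gives Focused BH with the filter that keeps the largest hierarchical subset. If the DAG has no edges, this is the procedure of Benjamini and Hochberg (1995).
\end{exmp}

\begin{algorithm}\label{alg}
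Start with $S=A$. Delete from $S$ every $i$ with $P_i>c_i(S)$, together with its descendants. Repeat until nothing is deleted.
\end{algorithm}

\begin{proposition}\label{prop}
\emph{(i)} Algorithm \ref{alg} returns $\R[A]$ after at most $m$ rounds of deletion.

\emph{(ii)} The sets $\R$ and $S_t$ can only grow when $p$-values are decreased or critical functions are increased.

\emph{(iii)} If $c_i(S)\ge\alpha_i(|S\cap\G_{d_i}|)$ for all $i\in S\in\cS$, then $L_d\subseteq S_d\subseteq\R$ for every $d$. If equality always holds, the stepup and layered procedures coincide.
\end{proposition}

\section{Hierarchical FDR Control}

\subsection{An Exact Condition under Positive Dependence}

Let $a=(a_i(S))$ be a system of strictly positive critical functions, to be used at level $\alpha$ as $c_i(S)=\alpha a_i(S)$. For $N\subseteq\M$, let $\Lambda_N(a)$ be the minimum of $\sum_{j\in N}\gamma_j$ over all $\gamma_j\ge0$ such that
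\begin{equation}\label{eq:LP}
\sum_{j\in S\cap N}\frac{\gamma_j}{a_j(S)}\ \ge\ \frac{|S\cap N|}{|S|}\qquad\text{for all }S\in\cS .
\end{equation}
Let $\mathrm{FDR}^*(N,\alpha)$ be the supremum of the FDR of the stepup procedure over all distributions that satisfy (\ref{eq:unif}) and Assumption \ref{as:pos} with this $N$.

\begin{theorem}\label{thm:exact} Exact Condition for FDR Control\\
On any DAG, $\mathrm{FDR}^*(N,\alpha)\le\alpha\Lambda_N(a)$ for all $\alpha>0$, and the same bound holds for the FDR of each $S_t$. If all $\alpha a_i(S)<1$, then also
\[
\mathrm{FDR}^*(N,\alpha)\ \ge\ \alpha\Lambda_N(a)\,e^{-m\alpha\Lambda_N(a)} .
\]
Consequently, the stepup procedure strongly controls the FDR under Assumption \ref{as:pos} at every level $\alpha\in(0,1)$ if and only if $\Lambda_N(a)\le1$ for all $N$.
\end{theorem}

We call such a system $a$ \emph{valid}. Positive critical functions that are smaller than valid ones are again valid, by (\ref{eq:LP}). The distribution used for the lower bound has exactly uniform null $p$-values and is PRDS in the original sense, so those stronger assumptions lead to the same condition.

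\begin{corollary}\label{cor}
On any DAG, each valid system lies below a maximal one, that is, a valid system $a^*$ such that no other valid system satisfies $a\ge a^*$.
\end{corollary}

\subsection{Procedure under Positive Dependence}

For a set $C$ of nodes containing $i$, let $s^C_{ij}$ be the probability that the walk from $j$ reaches $i$ and that all nodes visited up to then, including $j$, lie in $C$. Put
\begin{equation}\label{eq:mu}
\lambda_i=\max_{C\ni i}\frac{\sum_j s^C_{ij}v_j}{\sum_j s^C_{ij}},\qquad
\mu_i=\frac{w_i+\rho_i\lambda_i}{m_i+\rho_i}.
\end{equation}
Taking $C=\M$ shows that $\lambda_i\ge w_i/m_i$, and hence $\mu_i\ge w_i/m_i$. In a forest, $\lambda_i$ is the largest average of $v$ over connected subsets of $\M_i$ that contain $i$, a ratio familiar from scheduling under precedence constraints (Horn, 1972). No search over $C$ is needed. The bottom-up recursion
\[
h_i(x)=v_i-x+\sum_{k:\,i\in\T_k}\frac{\max\{h_k(x),0\}}{|\T_k|}
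\]
computes $\max_C\sum_js^C_{ij}(v_j-x)$, and $\lambda_i$ is the unique zero of $h_i$.

\begin{theorem}\label{thm:new} Improved FDR Control under Positive Dependence\\
On any DAG and for any leaf weights, the stepup and sequential procedures with
\begin{equation}\label{eq:new}
c_i(S)=\alpha\mu_i\{m_i+r_i(S)\}
\end{equation}
strongly control the FDR at level $\alpha$ under Assumption \ref{as:pos}. With equal weights, both reject every hypothesis that the Lynch--Guo procedure or DAGGER rejects, whatever the $p$-values.
\end{theorem}

There are two separate gains over (\ref{eq:LG}). First, $r_i(S)$ counts rejections at all depths. Second, $\mu_i$ can exceed $w_i/m_i$ by an arbitrarily large factor. For example, suppose that the two children of $i$ in an equally weighted tree are a leaf and the top of a path of $M\ge2$ nodes. Then $w_i=2/\ell$ and $\lambda_i=1/(2\ell)$, so $\mu_im_i/w_i\to1+\rho_i/4$ as $M\to\infty$. The second gain is available even in a single pass, since the layered procedure with $\alpha_i(r)=\alpha\mu_i(m_i+r-1)$ is a stepup procedure with critical functions at most (\ref{eq:new}).

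\subsection{Optimality}

Call a weighted forest \emph{regular} if $w_j/m_j>w_i/m_i$ whenever $j$ is a child of $i$. With equal weights this covers two large classes.
\begin{itemize}
\item \emph{Balanced forests}, in which the children of any one node carry isomorphic subtrees. Here $w_j/m_j=w_i/(m_i-1)$.
\item \emph{Forests of any shape in which every non-leaf has the same number $b\ge2$ of children}, such as bifurcating phylogenies and dendrograms. Here $\ell_i/m_i=(b-1)/(b-1/\ell_i)$, which strictly decreases in $\ell_i$.
\end{itemize}
Moreover, \emph{every} forest is regular for suitable weights: take $w_i=m_i/m$ at the roots and $w_j=w_im_j/(m_i-1)$ for each child $j$ of $i$.

\begin{theorem}\label{thm:opt} Optimality at a Fixed Level\\
On a regular forest, (\ref{eq:new}) equals
\begin{equation}\label{eq:reg}
c_i(S)=\alpha\,\frac{w_i}{m_i}\,|S\cup\M_i| .
\end{equation}
Fix $0<\alpha<1/(m\max_jv_j)$. Let $\tilde c\ge c$ be any system of critical functions with $\tilde c_i(S)>c_i(S)$ for at least one pair $(i,S)$. Then the stepup procedure based on $\tilde c$ has FDR greater than $\alpha$ under some distribution that satisfies (\ref{eq:unif}) and Assumption \ref{as:pos}. In this distribution all descendants of a true hypothesis are true.
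\end{theorem}

With equal weights the range is $\alpha<\ell/m$. It contains $(0,1/2]$ when every non-leaf has at least two children. The competitor $\tilde c$ need not be proportional to $\alpha$, and by the last sentence of the theorem it does not help to assume that the hypotheses are logically nested.

If $w_i/m_i=1/m$ at the roots, then (\ref{eq:reg}) also dominates Focused BH (Example \ref{ex:focused}). This holds on every regular tree with one root, and on every forest with the weights constructed above.

\begin{remark}\label{rem:anchor}
Theorem \ref{thm:opt} compares stepup procedures with one another. It does not assert admissibility among all procedures: with no edges and equal weights (\ref{eq:reg}) is BH, which can be improved outside the stepup class (Solari and Goeman, 2017; Goeman, 2026). Anchoring (Ramdas, 2026) is an improvement of that kind. For each $N$ it spends the part of $\alpha$ that the baseline's FDR bound leaves unused, and where nothing is unused it does not allow $|\R\cap N|/|\R|$ to increase. On a tree with one root and $m\ge2$, the bound of Lynch and Guo is the full $\alpha$ both for $N=\M$ and for $N=\M\setminus\{\text{root}\}$. Enlarging a hierarchical rejection set increases the proportion for one of these two sets. Anchoring with that bound therefore returns the baseline unchanged. With several roots, we do not claim to dominate anchored procedures.
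\end{remark}

\subsection{Procedure under Arbitrary Dependence}

Following Blanchard and Roquain (2008), fix probability measures $\nu_i$ on $(0,\infty)$ and let $\beta_i(x)=\int_{(0,x]}u\,d\nu_i(u)$.

\begin{theorem}\label{thm:arb} Improved FDR Control under Arbitrary Dependence\\
On any DAG, the stepup and sequential procedures with $c_i(S)=\alpha\mu_i\,\beta_i(m_i+r_i(S))$ strongly control the FDR at level $\alpha$ under (\ref{eq:unif}) alone. With equal weights, both reject everything rejected by the layered procedure with $\alpha_i(r)=\alpha\ell_i\beta_i(m_i+r-1)/(\ell m_i)$.
\end{theorem}

The latter procedure is reshaped DAGGER. For a particular choice of $\nu_i$, given in the proof, it is the procedure in Theorem 2 of Lynch and Guo (2016).

\section{Numerical Comparison}

The comparisons in this section are direct calculations with equal weights. Table \ref{tab} concerns the deep hierarchy of the simulation study in Lynch and Guo (2016), which has 8 roots, 5 children per non-leaf and depth 4. Under (\ref{eq:LG}), a hypothesis at depth 2 is never tested above $0.063\alpha$, however many discoveries are made elsewhere.

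\begin{table}[h]
\centering
\caption{Largest attainable critical value at each depth, in units of $\alpha$.}\label{tab}
\medskip
\begin{tabular}{|l||c|c|c|c|}
\hline
Depth & 1 & 2 & 3 & 4\\ \hline
Lynch--Guo and DAGGER & 0.131 & 0.063 & 0.211 & 1.248\\
Theorem \ref{thm:new} & 1.000 & 1.006 & 1.040 & 1.248\\ \hline
\end{tabular}
\end{table}

\begin{exmp}
Take the binary tree on seven nodes in which $i$ has children $2i$ and $2i+1$ for $i\le3$. Let $\alpha=0.05$ and let the $p$-values be $0.01$, $0.055$, $0.008$, $0.02$, $0.06$, $0.03$, $0.045$. Focused BH rejects $\{1,3\}$ and the Lynch--Guo procedure rejects $\{1,3,6,7\}$. The sequential procedure gives $S_1=\{1\}$, $S_2=\{1,3\}$ and $S_3=\{1,2,3,6,7\}$, because $c_2(S_3)=7\alpha/6>0.055$. In the next round it rejects all seven hypotheses.
\end{exmp}

\begin{exmp}
Take the complete binary tree of depth $2h-1$, where $h\ge4$, so that $m=2^{2h-1}-1$. At depth $h$ we have $\ell_i/\ell=2^{1-h}$ and $r\le m_i=2^h-1$. Thus (\ref{eq:LG}) is below $2^{2-h}\alpha$, which is of order $\alpha/\sqrt m$, whereas $c_i(\M)\ge\alpha$. Let the root and its left subtree have $p$-values $0$, and let those in the right subtree lie in $(2^{2-h}\alpha,\alpha/2]$. The Lynch--Guo procedure rejects fewer than $\sqrt m$ of the $(m-1)/2$ hypotheses on the right. Both new procedures reject all of them, since $c_i(S)\ge\alpha|S|/m>\alpha/2$ once $S$ contains the left subtree.
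\end{exmp}

\section{Conclusion}

Under positive dependence, the validity of a hierarchical stepup procedure is equivalent to the linear conditions (\ref{eq:LP}). These conditions yield an explicit uniform improvement of the Lynch--Guo procedure and of DAGGER, and on regular forests its critical values cannot be raised further.

For an irregular forest with equal weights, or for a general DAG, Corollary \ref{cor} provides a maximal system above (\ref{eq:new}), but we have no closed form for it and do not claim that (\ref{eq:new}) is itself maximal. We have also not treated Theorems 3 and 4 of Lynch and Guo (2016), which assume in addition that different depths are independent. An exact condition for that smaller model remains to be found.

\section{Appendix}

The two lemmas below are the dependency-control inequalities of Blanchard and Roquain (2008). We include their short proofs.

\begin{lemma}\label{lem:pos}
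Let $g\ge0$ be a coordinatewise non-increasing function of the $p$-values that takes finitely many values. Under Assumption \ref{as:pos}, $E(I\{g>0,\,P_j\le g\}/g)\le1$ for $j\in N$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_n$ be the positive values $t$ of $g$ with $\Pr(P_j\le t)>0$. By (\ref{eq:unif}), the expectation is at most $\sum_k\Pr(g=t_k\mid P_j\le t_k)$. Put $q_k=\Pr(g\le t_k\mid P_j\le t_k)$ and $q_0=0$. For $k\ge2$ the indicator of $\{g\le t_{k-1}\}$ is non-decreasing in the $p$-values, so $\Pr(g\le t_{k-1}\mid P_j\le t_k)\ge q_{k-1}$. The $k$th term is therefore at most $q_k-q_{k-1}$, and the sum is at most $q_n\le1$.
\end{proof}

\begin{lemma}\label{lem:arb}
For $j\in N$, $t>0$ and any random variable $X>0$, $E(I\{P_j\le t\beta_j(X)\}/X)\le t$.
\end{lemma}

\begin{proof}
Write $1/X=\int_X^\infty z^{-2}dz$. Since $\beta_j$ is non-decreasing, the expectation is at most
\[
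\int_0^\infty\frac{\Pr(P_j\le t\beta_j(z))}{z^2}\,dz\le t\int_0^\infty\frac{\beta_j(z)}{z^2}\,dz=t\int u\int_u^\infty\frac{dz}{z^2}\,d\nu_j(u)=t.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

(i) The current set $S$ is always hierarchical. If $S\supseteq\R[A]$, every $i\in\R[A]$ has $P_i\le c_i(\R[A])\le c_i(S)$. As $\R[A]$ contains the ancestors of its members, none of them is deleted. The final set is self-consistent and contains $\R[A]$, so it equals $\R[A]$.

(ii) Under either change, self-consistent sets stay self-consistent. Also $\R[A]$ is increasing in $A$. This proves the claim for $\R$ and, by induction on $t$, for $S_t$.

(iii) The set $L_d$ is hierarchical, and each $i\in L_d$ satisfies $P_i\le\alpha_i(|L_d\cap\G_{d_i}|)\le c_i(L_d)$. So $L_d$ is self-consistent. The parents of its members lie in $L_{d-1}$, which is contained in $S_{d-1}$ by induction. Hence $L_d\subseteq S_d\subseteq\R$. In the case of equality, suppose that $\R\cap\G_{d-1}=L_{d-1}$ and that $\R$ has $r$ members of depth $d$. They belong to $K_d(r)$, so $|K_d(r)|\ge r$ and they belong to $L_d$. By induction, $\R\cap\G_d=L_d$ for all $d$. \qed

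\subsection{Proof of Theorem \ref{thm:exact}}

We may assume $N\ne\emptyset$. Write $\Lambda=\Lambda_N(a)$ and $f(S)=|S\cap N|/|S|$.

\medskip\noindent\emph{Upper bound.} Let $\gamma$ attain the minimum in (\ref{eq:LP}). Put $g_j=\alpha a_j(\R)$ if $j\in\R$ and $g_j=0$ otherwise. By Proposition \ref{prop}(ii), $g_j$ is non-increasing in the $p$-values. By (\ref{eq:LP}) and self-consistency,
\[
f(\R)\le\sum_{j\in\R\cap N}\frac{\gamma_j}{a_j(\R)}=\alpha\sum_{j\in N}\gamma_j\frac{I\{g_j>0,\,P_j\le g_j\}}{g_j}.
\]
Lemma \ref{lem:pos} gives $Ef(\R)\le\alpha\Lambda$. The same argument applies to $S_t$.

\medskip\noindent\emph{Construction for the lower bound.} By linear programming duality there are numbers $x_S\ge0$, indexed by the sets $S\in\cS$ that meet $N$, such that
\[
\sum_Sx_Sf(S)=\Lambda,\qquad \sum_{S\ni j}\frac{x_S}{a_j(S)}\le1\quad\text{for }j\in N.
\]
Since $f(S)\ge1/m$ for these sets, $X=\sum_Sx_S\le m\Lambda$. Take independent exponential variables $Z_S$ with rates $x_S$ and, for $j\in N$, $Z_j'$ with rates $1-\sum_{S\ni j}x_S/a_j(S)$. A variable of rate zero equals $\infty$. For $j\in N$ put
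\[
Y_j=\min\Big\{Z'_j,\ \min_{S\ni j}a_j(S)Z_S\Big\},\qquad P_j=1-e^{-Y_j}.
\]
Then $Y_j$ is exponential with rate one, so $P_j$ is uniform, and $P_j\le Y_j$. For $j\notin N$ put $P_j=0$ if $Z_S\le\alpha$ for some $S\ni j$, and $P_j=1$ otherwise. Every $p$-value is a non-decreasing function of the exponential variables.

\medskip\noindent\emph{Assumption \ref{as:pos} holds.} Fix $j\in N$ and write $Y_j=\min_kb_kW_k$, where the $W_k$ are the variables of positive rate that occur in $Y_j$ and $b_k>0$. The index $K$ attaining the minimum is independent of $Y_j$. By lack of memory, given $Y_j=y$ and $K$, the $W_k$ are jointly distributed as
\[
y/b_k+W_k^*I\{k\ne K\},
\]
where the $W^*_k$ are independent copies of the $W_k$. The other exponential variables keep their distribution. In this representation every variable is non-decreasing in $y$. Hence $E(\psi(P_1,\dots,P_m)\mid P_j=t)$ is non-decreasing in $t$ for non-decreasing $\psi$, and so is its average over $[0,t]$.

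\medskip\noindent\emph{The FDR.} Let $\mathcal E_S$ be the event that $Z_S\le\alpha$ and $Z_{S'}>\alpha$ for all $S'\ne S$. These events are disjoint, and
\[
\Pr(\mathcal E_S)=(e^{\alpha x_S}-1)e^{-\alpha X}\ge\alpha x_Se^{-m\alpha\Lambda}.
\]
On $\mathcal E_S$ we have $P_j\le\alpha a_j(S)$ for $j\in S\cap N$ and $P_j=0$ for $j\in S\setminus N$, so $S\subseteq\R$. False hypotheses outside $S$ have $P_j=1$ and are not rejected, because all critical values are below one. Thus $\R\setminus S\subseteq N$, which gives $f(\R)\ge f(S)$. Therefore
\[
Ef(\R)\ge\sum_S\Pr(\mathcal E_S)f(S)\ge\alpha\Lambda e^{-m\alpha\Lambda}.
\]
If $\Lambda>1$, this exceeds $\alpha$ for all small $\alpha$. Together with the upper bound, this proves the equivalence. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $a^0$ be valid and consider the valid systems $a\ge a^0$. They form a bounded set, since (\ref{eq:LP}) with $N=\{i\}$ gives $a_i(S)\le|S|$. The set is closed: along a convergent sequence the solutions $\gamma$ have a convergent subsequence for each $N$, and (\ref{eq:LP}) passes to the limit because $a\ge a^0>0$. Any maximizer of $\sum_{i,S}a_i(S)$ on this compact set is maximal. \qed

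\subsection{Proof of Theorem \ref{thm:new}}

Fix $N$ and let $a_i(S)=\mu_i\{m_i+r_i(S)\}$, which is positive and non-decreasing in $S$. Put $V_i(S)=\sum_{j\in S\cap N}s_{ij}$. We claim that for every $i$ there is a vector $\gamma^i\ge0$, supported on $N$, with
\begin{equation}\label{eq:claim}
\sum_j\gamma^i_j\le w_i\qquad\text{and}\qquad V_i(S)\le|S|\sum_{j\in S}\frac{\gamma_j^i}{a_j(S)}\quad\text{for all }S\in\cS.
\end{equation}

\noindent\emph{Proof of (\ref{eq:claim}).} We work upwards from the leaves, assuming the claim for all proper descendants of $i$. If $i\notin N$, then (\ref{eq:flow}) shows that $\gamma^i=\sum_{k:\,i\in\T_k}\gamma^k/|\T_k|$ satisfies (\ref{eq:claim}); for a leaf this is the zero vector.

Now let $i\in N$. Choose $C$ attaining the maximum in (\ref{eq:mu}) and put $b=\sum_js^C_{ij}\ge1$. For $k\notin C$, let $\theta_k$ be the probability that the walk from $k$ reaches $i$ and that all nodes after $k$, up to $i$, lie in $C$. It vanishes unless $k$ is a proper descendant of $i$. Splitting walks according to their last node outside $C$ before $i$ gives
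\[
s_{ij}=s^C_{ij}+\sum_{k\notin C}\theta_ks_{kj}.
\]
Summing this against $v_j$, and over $j\in S\cap N$, we get
\begin{equation}\label{eq:split}
w_i=b\lambda_i+\sum_{k\notin C}\theta_kw_k,\qquad V_i(S)\le b+\sum_{k\notin C}\theta_kV_k(S).
\end{equation}
Let $\phi=\rho_i/(\rho_i+b)$, so that $(1-\phi)\rho_i=\phi b$. With $e_i$ the $i$th unit vector, define
\[
\gamma^i=\eta\,e_i+\phi\sum_{k\notin C}\theta_k\gamma^k,\qquad \eta=(1-\phi)(w_i+\rho_i\lambda_i).
\]
By (\ref{eq:split}), its total mass is at most $(1-\phi)w_i+\phi b\lambda_i+\phi(w_i-b\lambda_i)=w_i$.

If $i\notin S$, then $S\cap\M_i=\emptyset$ and $V_i(S)=0$. If $i\in S$, put $n=\sum_{j\in S}s_{ij}$ and $r=r_i(S)$, so that $|S|=n+r$. We have $V_i(S)\le n\le m_i$. Also $r\ge\rho_i$, because each proper ancestor $j$ of $i$ lies in $S$ and has $s_{ij}=0$. Since $(n+r)/(m_i+r)$ is non-decreasing in $r$,
\[
\frac{|S|\,\eta}{a_i(S)}=(1-\phi)(m_i+\rho_i)\frac{n+r}{m_i+r}\ge(1-\phi)(n+\rho_i)\ge(1-\phi)V_i(S)+\phi b.
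\]
The induction hypothesis and (\ref{eq:split}) now give
\[
|S|\sum_{j\in S}\frac{\gamma^i_j}{a_j(S)}\ge(1-\phi)V_i(S)+\phi\Big(b+\sum_{k\notin C}\theta_kV_k(S)\Big)\ge V_i(S).
\]
This proves (\ref{eq:claim}).

\medskip\noindent\emph{Completion of the proof.} Let $\gamma$ be the sum of the $\gamma^i$ over the roots. By (\ref{eq:flow}), the $w_i$ sum to one over the roots and the $V_i(S)$ sum to $|S\cap N|$. So $\gamma$ satisfies (\ref{eq:LP}) and has total mass at most one. FDR control follows from Theorem \ref{thm:exact}.

Proper descendants of $i$ are deeper than $i$, so $r_i(S)\ge|S\cap\G_{d_i}|-1$. With equal weights, $\mu_i\ge\ell_i/(\ell m_i)$. Hence (\ref{eq:new}) is at least $\alpha_i(|S\cap\G_{d_i}|)$ for the functions (\ref{eq:LG}), and Proposition \ref{prop}(iii) applies. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

A connected subset of $\M_i$ containing $i$ is obtained by deleting disjoint subtrees $\M_k$. By regularity each of these has $w_k/m_k>w_i/m_i$, so the deletion cannot raise the average of $v$. Hence $\lambda_i=\mu_i=w_i/m_i$, which proves (\ref{eq:reg}). The $\mu_i$ strictly increase down each path, and $\alpha\mu_im\le\alpha m\max_jv_j<1$.

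\medskip\noindent\emph{Distributions with FDR exactly $\alpha$.} Let $A$ be a set that meets each root-to-leaf path exactly once. The subtrees $\M_k$, $k\in A$, are disjoint and $\sum_{k\in A}w_k=1$. Put $N=\bigcup_{k\in A}\M_k$ and $F=\M\setminus N$. Take independent uniform variables $U_k$, $k\in A$, and set
\[
P_j=0\quad(j\in F),\qquad P_j=U_k\quad(j\in\M_k).
\]
Conditioning on $U_k\le t$ amounts to replacing $U_k$ by $tU_k$, so (\ref{eq:unif}) and Assumption \ref{as:pos} hold. The set $F$ is self-consistent, so $F\subseteq\R$.

Let $\R^{(k)}$ be the rejection set when $U_k$ is replaced by zero. It is independent of $U_k$, and it contains both $\R$ and the hierarchical set $F\cup\M_k$. If $U_k\le\alpha\mu_k|\R^{(k)}|$, then $P_j\le\alpha\mu_j|\R^{(k)}|=c_j(\R^{(k)})$ for all $j\in\M_k$. In that case $\R^{(k)}$ is self-consistent for the actual $p$-values, and $\R=\R^{(k)}$. Otherwise $U_k>c_k(\R^{(k)})$, so $k\notin\R$ and $\R\cap\M_k=\emptyset$. Therefore
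\begin{equation}\label{eq:tight}
\mathrm{FDR}=\sum_{k\in A}m_k\,E\left(\frac{I\{U_k\le\alpha\mu_k|\R^{(k)}|\}}{|\R^{(k)}|}\right)=\sum_{k\in A}\alpha m_k\mu_k=\alpha.
\end{equation}

\noindent\emph{Choice of $A$.} Suppose that $\tilde c_i(S)>c_i(S)$. Replacing $S$ by $S\cup\M_i$ leaves $c_i(S)$ unchanged and does not decrease $\tilde c_i(S)$, so we may assume $\M_i\subseteq S$. Let $A_1$ be the set of leaves of the forest that lie in $S\setminus\M_i$, let $A_2=\{k\notin S:\T_k\subseteq S\}$, and put $A=\{i\}\cup A_1\cup A_2$. A root-to-leaf path contained in $S$ either passes through $i$ or ends in $A_1$, but not both. Any other such path avoids $\{i\}\cup A_1$ and meets $A_2$ exactly once. So $A$ is of the kind considered above. Moreover,
\[
\M\setminus S=\bigcup_{k\in A_2}\M_k,\qquad S=F\cup\M_i\cup A_1.
\]

\noindent\emph{Strict increase of the FDR.} Let $\tilde\R$ be the rejection set for $\tilde c$. Always $F\subseteq\R\subseteq\tilde\R$, so the proportion of true hypotheses in $\tilde\R$ is at least that in $\R$. By (\ref{eq:tight}), it remains to find an event of positive probability on which it is strictly larger. Consider the event
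\begin{align*}
\alpha\mu_i|S|&<U_i\le\min\Big\{\tilde c_i(S),\ \min_{j\in\M_i\setminus\{i\}}\alpha\mu_j|S|\Big\},\\
\alpha\mu_k(|S|-1)&<U_k\le\alpha\mu_k|S|\qquad(k\in A_1),\\
\alpha\mu_km&<U_k\qquad(k\in A_2),
\end{align*}
where an empty minimum is $\infty$. Each of these intervals meets $(0,1)$ in a set of positive length, so the event has positive probability.

On this event $S$ is self-consistent for $\tilde c$, so $\tilde\R$ contains the true hypothesis $i$. As for $\R$, the third line gives $\R\cap A_2=\emptyset$ and hence $\R\subseteq S$. The first line then gives $i\notin\R$, so $|\R|\le|S|-1$. The second line now excludes all of $A_1$. Thus $\R=F$ contains no true hypothesis, and the FDR of $\tilde\R$ exceeds $\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:arb}}

Take $\gamma$ from the proof of Theorem \ref{thm:new} and put $X_j=m_j+r_j(\R)$. By (\ref{eq:LP}) and self-consistency,
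\[
\frac{|\R\cap N|}{|\R|}\le\sum_{j\in N}\frac{\gamma_j}{\mu_j}\,\frac{I\{P_j\le\alpha\mu_j\beta_j(X_j)\}}{X_j}.
\]
By Lemma \ref{lem:arb}, the expectation is at most $\alpha\sum_j\gamma_j\le\alpha$. The same argument applies to $S_t$. Since $\beta_i$ is non-decreasing, the comparison with the layered procedure follows as in the proof of Theorem \ref{thm:new}.

Finally, Theorem 2 of Lynch and Guo (2016) divides (\ref{eq:LG}) by $\kappa_i=1+\sum_{j=d_i}^{|\G_{d_i}|-1}(m_i+j)^{-1}$. Let $\nu_i$ put mass $1/\kappa_i$ at $m_i+d_i-1$ and mass $1/(\kappa_ix)$ at each $x=m_i+d_i,\dots,m_i+|\G_{d_i}|-1$. This is a probability measure, and $\beta_i(m_i+r-1)=(m_i+r-1)/\kappa_i$ for $d_i\le r\le|\G_{d_i}|$. These are all the possible values of $r=|S\cap\G_{d_i}|$ for $i\in S\in\cS$, so this choice recovers their procedure. \qed

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
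\item Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B} 57, 289--300.
\item Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.
\item Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electron. J. Statist.} 2, 963--992.
\item Bogomolov, M. and Nandi, S. (2025). Leveraging the group structure of hypotheses for more powerful multiple testing with FDR control for the filtered rejection set. arXiv:2509.15444.
\item Goeman, J. (2026). A uniform improvement of the Benjamini--Hochberg procedure via e-closure. arXiv:2606.01854.
\item Guo, W., Lynch, G. and Romano, J. P. (2018). A new approach for large scale multiple testing with application to FDR control for graphically structured hypotheses. arXiv:1812.00258.
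\item Heesen, P. and Janssen, A. (2015). Inequalities for the false discovery rate (FDR) under dependence. \emph{Electron. J. Statist.} 9. arXiv:1410.8290.
\item Horn, W. A. (1972). Single-machine job sequencing with treelike precedence ordering and linear delay penalties. \emph{SIAM J. Appl. Math.} 23, 189--202.
\item Katsevich, E., Sabatti, C. and Bogomolov, M. (2023). Filtering the rejection set while preserving false discovery rate control. \emph{J. Amer. Statist. Assoc.} 118. arXiv:1809.01792.
\item Loper, J. H., Lei, L., Fithian, W. and Tansey, W. (2022). Smoothed nested testing on directed acyclic graphs. \emph{Biometrika} 109. arXiv:1911.09200.
\item Lynch, G. and Guo, W. (2016). On procedures controlling the FDR for testing hierarchically ordered hypotheses. arXiv:1612.04467.
\item Lynch, G., Guo, W., Sarkar, S. K. and Finner, H. (2017). The control of the false discovery rate in fixed sequence multiple testing. \emph{Electron. J. Statist.} 11. arXiv:1611.03146.
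\item Marshall, A. W. and Olkin, I. (1967). A multivariate exponential distribution. \emph{J. Amer. Statist. Assoc.} 62, 30--44.
\item Ramdas, A. (2026). Anchored multiple testing: a transparent use of e-closure to improve FDR procedures. arXiv:2610.11279.
\item Ramdas, A., Chen, J., Wainwright, M. J. and Jordan, M. I. (2019). A sequential algorithm for false discovery rate control on directed acyclic graphs. \emph{Biometrika} 106. arXiv:1709.10250.
\item Solari, A. and Goeman, J. J. (2017). Minimally adaptive BH: a tiny but uniform improvement of the procedure of Benjamini and Hochberg. \emph{Biom. J.} 59, 776--780.
\item Xu, Z., Solari, A., Fischer, L., de Heide, R., Ramdas, A. and Goeman, J. (2025). Bringing closure to false discovery rate control: a general principle for multiple testing. Preprint.
\item Yekutieli, D. (2008). Hierarchical false discovery rate-controlling methodology. \emph{J. Amer. Statist. Assoc.} 103, 309--316.
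\end{list}

\end{document}
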